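# The leading term of a Jacobian theta function at several points of the curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakayashiki showed that, for the weights attached to one point of a curve, the leading term of the theta function is a Schur function. We prove the corresponding theorem for any number of points, arbitrary positive weights, and any integral curve. For generic weights the leading term is a single product of Schur functions. For all weights its order is given by a min–max formula in dimensions of linear systems. We deduce the exact multiplicity of the theta function along every plane spanned by distinct points of the canonical curve, with sharp upper and lower bounds. We also prove the Riemann singularity theorem for the compactified Jacobian of every integral curve, answering a question of Casalaina-Martin and Kass.

## 1. Introduction

### 1.1 Known results

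Let $X$ be a smooth curve of genus $g$ with Riemann divisor $\Delta$. Let $e\in\mathbb C^g$ and $L=\mathcal O(\Delta-e)$.

* Riemann's singularity theorem says that $\theta$ has multiplicity $h^0(L)$ at $e$. Kempf [K] determined the tangent cone.
* Fay [F] and Segal–Wilson [SW] computed the order of $\theta$ at $e$ in the direction tangent to $X$ at **one** point $p$. Birkenhake and Vanhaecke [BV] gave a geometric proof.
* Nakayashiki [N, §7.1] proved that, in weighted coordinates adapted to **one** point $p$, the Taylor series of $\theta$ at $e$ is $C s_\lambda+(\text{higher weight})$ with $C\ne0$. The partition $\lambda$ comes from a gap sequence at $p$. He deduced an explicit non-vanishing derivative. The one-point relation between theta and tau functions also holds on singular curves; see [SW] and Agostini–Çelik–Little [ACL].
* Casalaina-Martin and Kass [CK] extended Riemann's theorem to compactified Jacobians of integral curves with planar singularities, at sheaves that fail to be locally free only at nodes. They asked whether the formula holds at all sheaves on such curves.

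Expansions in products of Schur functions, with Plücker coordinates as coefficients, are standard for the multi-component KP hierarchy [KL]. The problem is to identify their leading terms. With one point, a unique smallest partition occurs. With several points there can be many incomparable minimal terms, and the gap sequences at the individual points do not determine them (§5.3).

### 1.2 Setting

Let $X$ be an integral projective complex curve of arithmetic genus $g\ge1$. A *sheaf* means a torsion-free coherent sheaf of rank one. Let $\bar J$ be the compactified Jacobian of sheaves with $\chi=0$.

The cohomology of a flat family of such sheaves is computed by a square matrix, locally on the base and compatibly with base change. Its determinant is well defined up to a unit. For the universal family it defines the theta divisor $\Theta\subset\bar J$ [CK, §3.1].

The space $T=H^0(\omega_X)^*$ is the Lie algebra of $\operatorname{Pic}^0X$. By Abel's theorem, $\exp(\int_p^x)=\mathcal O(x-p)$ for $x$ near a smooth point $p$.

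Fix $L\in\bar J$. Let $\theta_L(v)$, for $v\in T$ near $0$, be any local equation of the pullback of $\Theta$ under $v\mapsto L\otimes\exp(-v)$. **If $X$ is smooth and $L=\mathcal O(\Delta-e)$, we may take $\theta_L(v)=\theta(e+v\,|\,\Omega)$**, by Riemann's vanishing theorem [ACGH].

Fix distinct smooth points $p_1,\dots,p_n$ with local coordinates $z_a$, and put $P=\sum p_a$. Define $U_{a,j}\in T$ by
$$\omega=\sum_{j\ge1}U_{a,j}(\omega)\,z_a^{j-1}dz_a\qquad(\omega\in H^0(\omega_X)).$$

Schur functions $s_\lambda(t)$ are normalised as in [N], so that $jt_j$ is the $j$-th power sum. For a tuple of partitions $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^n)$ put $s_{\boldsymbol\lambda}=\prod_a s_{\lambda^a}(t_{a,1},t_{a,2},\dots)$. Expand
$$F(t):=\theta_L\Big(\sum_{a,j}t_{a,j}U_{a,j}\Big)=\sum_{\boldsymbol\lambda}\xi_{\boldsymbol\lambda}\,s_{\boldsymbol\lambda}(t).$$

Write $k_+=\max(k,0)$. For $m\in\mathbb Z^n$ put $L(m)=L(\sum m_ap_a)$, $m^+=\sum(m_a)_+$ and $m^-=\sum(-m_a)_+$. Define the *excess*
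$$\varepsilon(m)=h^0(L(m))-m^+=h^1(L(m))-m^-.$$
Let $d_\lambda(k)$ be the number of boxes of $\lambda$, in row $i$ and column $j$, with $i-j=k$.

**Definition.** A tuple $\boldsymbol\lambda$ is *admissible* if
$$\sum_a d_{\lambda^a}(m_a)\ \ge\ \varepsilon(m)\qquad\text{for all }m\in\mathbb Z^n.$$

Tuples are ordered by componentwise inclusion. A tuple containing an admissible tuple is admissible.

### 1.3 New results

**Theorem 1 (all minimal terms).** If $\boldsymbol\lambda$ is not admissible, then $\xi_{\boldsymbol\lambda}=0$. If $\boldsymbol\lambda$ is a minimal admissible tuple, then $\xi_{\boldsymbol\lambda}\neq0$. Up to one common nonzero factor, these minimal coefficients are the explicit determinants $\pi_{\boldsymbol\lambda}$ of §3.

Let $c\in\mathbb R_{>0}^n$. Give the index $(a,j)$ and the variable $t_{a,j}$ the weight $c_aj$. Let $\nu(c)$ be the least weight of a monomial of $F$.

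Call $c$ *generic* if its entries are linearly independent over $\mathbb Q$. For generic $c$, call an index $\gamma=(a,j)$ a *gap* if $U_\gamma$ is not in the span of the $U_\beta$ of smaller weight. The $U_\beta$ span $T$, so there are exactly $g$ gaps.

For each gap choose a form $\omega_\gamma$ with $U_\gamma(\omega_\gamma)=1$ and $U_\beta(\omega_\gamma)=0$ for all $\beta$ of smaller weight. The functions $u_\gamma(v)=v(\omega_\gamma)$ are linear coordinates on $T$. Give $u_\gamma$ the weight of $\gamma$.

**Theorem 2 (the leading term).**

(a) For every $c\in\mathbb R^n_{>0}$,
$$\nu(c)=\min_{\boldsymbol\lambda\ \mathrm{admissible}}\sum_a c_a|\lambda^a|
=\max_{y\in\mathbb R^n}\int_{\mathbb R}\varepsilon\Big(\Big\lfloor\frac{\tau+y_1}{c_1}\Big\rfloor,\dots,\Big\lfloor\frac{\tau+y_n}{c_n}\Big\rfloor\Big)\,d\tau .$$

(b) For generic $c$, exactly one tuple $\boldsymbol\lambda$ attains the minimum. The polynomial $s_{\boldsymbol\lambda}$ involves only gap variables, and
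$$\theta_L=C\prod_{a=1}^n s_{\lambda^a}\Big|_{t_\gamma=u_\gamma}+(\text{terms of higher weight}),\qquad C\neq0 .$$

(c) In case (b), let $\rho^a$ be a partition of $|\lambda^a|$ for each $a$, and let $\chi^\lambda$ denote the symmetric group characters. Then
$$\Big(\prod_{a,i}\partial_{U_{a,\rho^a_i}}\Big)\theta_L(0)=C\prod_a\chi^{\lambda^a}(\rho^a).$$
This equals $\pm C$ when each $\rho^a$ consists of the diagonal hook lengths of $\lambda^a$.

For $n=1$, write the orders at $p_1$ of the sections of $L(*p_1)$ as $\lambda_i-i$, $i\geq1$. Then $d_\lambda=\varepsilon$ by (1) below, so $\lambda$ is the only minimal admissible partition. For smooth $X$ it is Nakayashiki's partition [N, §6.3], and the $\omega_\gamma$ are his forms $du_{w_i}$. His main theorem is therefore the smooth case of Theorem 2 with $n=1$.

Next consider the span of $U_{1,1},\dots,U_{n,1}$. It is the cone over the plane spanned by $p_1,\dots,p_n$ on the canonical curve. Let $\operatorname{mult}(L,P)$ be the order at $0$ of the restriction of $\theta_L$ to this span. Put $\mathbf 1=(1,\dots,1)$.

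**Theorem 3 (Riemann's singularity theorem on secant planes).**

(a) We have
$$\operatorname{mult}(L,P)=\min_{\boldsymbol\lambda\ \mathrm{admissible}}\sum_a|\lambda^a|=\max_{m\in\mathbb Z^n}\ \sum_{k\in\mathbb Z}\varepsilon(m+k\mathbf 1).$$
Moreover, the Newton polyhedron of $\theta_L(\sum x_aU_{a,1})$ is the convex hull of the sets $(|\lambda^1|,\dots,|\lambda^n|)+\mathbb R^n_{\ge0}$, for $\boldsymbol\lambda$ admissible.

(b) With $M$ ranging over sheaves of all degrees,
$$\max_{L\in\bar J}\operatorname{mult}(L,P)=\max_M\sum_{k\in\mathbb Z}\min\{h^0(M(kP)),\,h^1(M(kP))\}.$$
In particular, the left side depends only on the linear equivalence class of $P$.

(c) Write $h^0(L)=qn+b$ with $0\le b<n$. Then
$$\operatorname{mult}(L,P)\ge nq^2+(2q+1)b .$$
For each $L$, equality holds for general $p_1,\dots,p_n$.

(d) If $X$ is smooth, then
$$\operatorname{mult}(L,P)\le\max_{0\le i<n}\ \sum_{k\equiv i \bmod n}\Big\lfloor\frac{g+1-|k|}{2}\Big\rfloor_+ .$$
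This bound is attained for every $g$ and $n$.

For $n=1$, part (a) is the Fay–Segal–Wilson formula. When the points span the canonical space, it computes Riemann's multiplicity. It also covers every intermediate case, with no general position hypothesis.

**Theorem 4 (compactified Jacobians).** Let $X$ be an integral projective curve over an algebraically closed field of any characteristic, and let $L\in\Theta$. A local equation of $\Theta$ at $L$ has order $h^0(L)$. Its initial form is a nonzerodivisor in the associated graded ring of $\mathcal O_{\bar J,L}$. Consequently
$$\operatorname{mult}_L\Theta=h^0(L)\cdot\operatorname{mult}_L\bar J .$$

This proves both equalities asked for in the introduction of [CK], without assuming planar singularities. To my knowledge, Theorems 1–3 for $n\ge2$ and Theorem 4 are new, apart from the special cases recalled in §1.1.

### 1.4 Tools

Besides standard facts on curves [ACGH] and Schur functions [M], we use two theorems on matroids.

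**Rado's theorem [R].** Let $A_i$ be finitely many finite families of vectors. Suppose that $\bigcup_{i\in I}A_i$ has rank at least $|I|$ for every index set $I$. Then one can choose linearly independent vectors $v_i\in A_i$.

**Edmonds' theorem [E], [S, §41.4].** The base polytope of a matroid is the convex hull of the indicator vectors of its bases. For two matroids on the same finite set, the intersection of their base polytopes is the convex hull of the indicator vectors of their common bases.

The link between weighted matroid intersection and degrees of determinants is well known in combinatorial optimisation; see [H].

## 2. The excess function

Counting boxes on a diagonal gives
$$\#\{i\ge1:\lambda_i-i\ge-k\}=d_\lambda(k)+k_+ . \tag{1}$$
We also have $\sum_kd_\lambda(k)=|\lambda|$ and $d_{\lambda\cap\mu}=\min(d_\lambda,d_\mu)$. For the $r\times r$ square $(r^r)$ we have $d_{(r^r)}(k)=(r-|k|)_+$.

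**Lemma 5.**

(a) Every sheaf $M$ satisfies $h^0(M)\le(g+\chi(M))_+$ and $h^1(M)\le(g-\chi(M))_+$.

(b) The value $\varepsilon(m)$ does not increase when a coordinate of $m$ moves away from $0$.

(c) The tuple $((g^g),\emptyset,\dots,\emptyset)$ is admissible. Every component of a minimal admissible tuple is contained in $(g^g)$.

*Proof.* (a) A nonzero section gives an injection $\mathcal O\to M$ with cokernel of finite length. Hence $h^0(M)=0$ if $\chi(M)\le-g$. Likewise a nonzero element of $H^1(M)^*=\operatorname{Hom}(M,\omega_X)$ is injective, so $h^1(M)=0$ if $\chi(M)\ge g$. Twisting by a smooth point changes each $h^i$ by at most one, which gives the bounds.

(b) Raising a coordinate $m_a\ge0$ preserves $m^-$ and does not increase $h^1$. Lowering a coordinate $m_a\le0$ preserves $m^+$ and does not increase $h^0$.

(c) Fix $a$. By (b) and then (a),
$$\varepsilon(m)\le\varepsilon(0,\dots,m_a,\dots,0)\le(g-|m_a|)_+=d_{(g^g)}(m_a).$$
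This proves the first assertion. It also shows that replacing $\lambda^a$ by $\lambda^a\cap(g^g)$ preserves admissibility, which proves the second. ∎

In particular, admissibility only needs to be tested on the finitely many $m$ with all $|m_a|<g$.

## 3. Proof of Theorem 1

Fix $N\ge g$, and let $\mathcal P_N$ be the set of tuples whose components have at most $N$ rows. By Lemma 5(a), $h^1(L(NP))=0$. So $W=H^0(L(NP))$ has dimension $nN$.

Trivialise $L$ near each $p_a$. For $j\ge-N$, let $\phi_{a,j}\in W^*$ take a section to its coefficient of $z_a^j$. The *rank* of a set of pairs $(a,j)$ means the rank of the corresponding functionals.

For $\boldsymbol\lambda\in\mathcal P_N$ put
$$B(\boldsymbol\lambda)=\{(a,\lambda^a_i-i):1\le a\le n,\ 1\le i\le N\}.$$
Fix a basis $\sigma_1,\dots,\sigma_{nN}$ of $W$, and define
$$\pi_{\boldsymbol\lambda}=\det\big(\phi_{a,\lambda^a_i-i}(\sigma_k)\big)_{(a,i),\,k},$$
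with rows in lexicographic order.

For $m$ with all $m_a\le N$, let
$$E(m)=\{(a,j):-N\le j<-m_a\}.$$
The common kernel of the corresponding functionals is $H^0(L(m))$. Hence $\operatorname{rk}E(m)=nN-h^0(L(m))$. By (1),
$$|B(\boldsymbol\lambda)\cap E(m)|=nN-m^+-\sum_ad_{\lambda^a}(m_a).$$
Subtracting gives
$$\operatorname{rk}E(m)-|B(\boldsymbol\lambda)\cap E(m)|=\sum_ad_{\lambda^a}(m_a)-\varepsilon(m). \tag{2}$$

**Lemma 6.** A tuple $\boldsymbol\lambda\in\mathcal P_N$ is admissible if and only if $\pi_{\boldsymbol\mu}\ne0$ for some $\boldsymbol\mu\subseteq\boldsymbol\lambda$.

*Proof.* Suppose $\pi_{\boldsymbol\mu}\neq0$. Then $B(\boldsymbol\mu)$ is independent, so the left side of (2) for $\boldsymbol\mu$ is nonnegative. This gives the admissibility inequality when all $m_a\le N$.

For any other $m$, replace each $m_a>N$ by $N$. The term $d_{\mu^a}(m_a)$ stays zero, and $\varepsilon$ does not decrease, by Lemma 5(b). Thus $\boldsymbol\mu$ is admissible, and so is $\boldsymbol\lambda$.

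Conversely, let $\boldsymbol\lambda$ be admissible. For $1\le i\le N$ put
$$A_{a,i}=\{(a,j):-N\le j\le\lambda^a_i-i\}.$$
For any set $I$ of indices $(a,i)$, the union of the corresponding $A_{a,i}$ has the form $E(m)$. It contains the $|I|$ distinct elements $(a,\lambda^a_i-i)$ of $B(\boldsymbol\lambda)$. By (2), its rank is at least $|I|$.

Rado's theorem now gives independent elements $(a,j_{a,i})\in A_{a,i}$. For fixed $a$, the $N$ integers $j_{a,i}$ are distinct and at least $-N$. In decreasing order they therefore have the form $\mu^a_i-i$ for a partition $\mu^a$. The $N-i+1$ numbers $j_{a,i},\dots,j_{a,N}$ are all at most $\lambda^a_i-i$, so $\mu^a_i\le\lambda^a_i$. Thus $\boldsymbol\mu\subseteq\boldsymbol\lambda$ and $\pi_{\boldsymbol\mu}\ne0$. ∎

Introduce variables $\zeta_{a,i}$ for $1\le i\le N$, and substitute $t_{a,j}=\frac1j\sum_i\zeta_{a,i}^j$. Then $s_{\boldsymbol\lambda}$ becomes a product of Schur polynomials, which we write as $s_{\boldsymbol\lambda}[\zeta]$. It vanishes for $\boldsymbol\lambda\notin\mathcal P_N$. The remaining products form a topological basis of the ring $\Lambda_N$ of power series that are symmetric in each of the $n$ groups of variables.

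The next lemma is a form of the classical determinantal formula for theta functions. For $n=1$, compare [ACL, §3].

**Lemma 7.** There is a unit $\eta\in\Lambda_N$ such that
$$\sum_{\boldsymbol\lambda\in\mathcal P_N}\xi_{\boldsymbol\lambda}s_{\boldsymbol\lambda}[\zeta]=\eta\sum_{\boldsymbol\lambda\in\mathcal P_N}\pi_{\boldsymbol\lambda}s_{\boldsymbol\lambda}[\zeta].$$

*Proof.* Let $D$ be the sum of the $nN$ points given by $z_a=\zeta_{a,i}$. It is a relative divisor over a small polydisc in the variables $\zeta$. After the substitution,
$$\sum_{a,j}t_{a,j}U_{a,j}=\sum_{a,i}\int_{p_a}^{\zeta_{a,i}} .$$
By Abel's theorem, the left side of the lemma is therefore a local equation of $\Theta$ for the family $L(NP-D)$.

Consider the exact sequence
$$0\to L(NP-D)\to L(NP)\to L(NP)|_D\to0 .$$
Since $h^1(L(NP))=0$, the cohomology of this family is computed by the restriction map from $W$ to the sections of $L(NP)|_D$. In our trivialisations, this map sends $\sigma$ to the remainders of $z_a^N\sigma$ modulo $\prod_i(z_a-\zeta_{a,i})$, for $a=1,\dots,n$.

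Passing from the coefficients of a remainder to its values at the $\zeta_{a,i}$ multiplies the determinant by a Vandermonde determinant. Up to sign, the determinant of the restriction map is thus
$$\frac{\det\big(\zeta_{a,i}^N\,\sigma_k(\zeta_{a,i})\big)_{(a,i),k}}{\prod_a\prod_{i<l}(\zeta_{a,i}-\zeta_{a,l})}.$$
Expanding each row as a power series shows that the numerator is
$$\sum_{\boldsymbol\lambda\in\mathcal P_N}\pi_{\boldsymbol\lambda}\prod_a\det\big(\zeta_{a,i}^{\lambda^a_l-l+N}\big)_{i,l}.$$
By the bialternant formula, the quotient is $\sum\pi_{\boldsymbol\lambda}s_{\boldsymbol\lambda}[\zeta]$.

The two sums in the lemma therefore differ by a unit. They are nonzero, by Lemmas 5(c) and 6. Both are symmetric, so the unit is symmetric too. ∎

*Proof of Theorem 1.* If $\kappa\neq\emptyset$, the Littlewood–Richardson rule expresses $s_\kappa s_\mu$ as a combination of the $s_\lambda$ with $\lambda\supsetneq\mu$. So for $\boldsymbol\lambda\in\mathcal P_N$, Lemma 7 gives
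$$\xi_{\boldsymbol\lambda}=\eta(0)\,\pi_{\boldsymbol\lambda}+\big(\text{a linear combination of the }\pi_{\boldsymbol\mu}\text{ with }\boldsymbol\mu\subsetneq\boldsymbol\lambda\big).$$

If $\boldsymbol\lambda$ is not admissible, choose $N$ with $\boldsymbol\lambda\in\mathcal P_N$. Every term on the right vanishes by Lemma 6.

If $\boldsymbol\lambda$ is minimal admissible, it lies in $\mathcal P_N$ for every $N\ge g$, by Lemma 5(c). Lemma 6 gives $\pi_{\boldsymbol\mu}=0$ for all $\boldsymbol\mu\subsetneq\boldsymbol\lambda$, and then $\pi_{\boldsymbol\lambda}\ne0$. Hence $\xi_{\boldsymbol\lambda}=\eta(0)\pi_{\boldsymbol\lambda}\ne0$. ∎

## 4. Proof of Theorem 2

Call an admissible tuple *optimal* if it minimises $\sum c_a|\lambda^a|$. Optimal tuples are minimal. The polynomials $s_{\boldsymbol\lambda}$ are linearly independent, and $s_{\boldsymbol\lambda}$ is homogeneous of weight $\sum c_a|\lambda^a|$. By Theorem 1, the lowest weight part of $F$ is
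$$\sum_{\boldsymbol\lambda\ \mathrm{optimal}}\xi_{\boldsymbol\lambda}s_{\boldsymbol\lambda},\qquad\text{with every }\xi_{\boldsymbol\lambda}\neq0. \tag{3}$$
This proves the first equality in (a).

**Step 1: every integral is at most $\nu(c)$.** For $y\in\mathbb R^n$ put $m_a(\tau)=\lfloor(\tau+y_a)/c_a\rfloor$. By Lemma 5(a), $\varepsilon(m(\tau))=0$ for large $|\tau|$. The function $m_a$ takes each integer value on an interval of length $c_a$. So for admissible $\boldsymbol\lambda$,
$$\int\varepsilon(m(\tau))\,d\tau\le\sum_a\int d_{\lambda^a}(m_a(\tau))\,d\tau=\sum_ac_a|\lambda^a|. \tag{4}$$

**Step 2: the choice of $y$.** Take $N=2g$ and
$$E=\{(a,j):1\le a\le n,\ -N\le j<N\}.$$
The functionals $\phi_{a,j}$ define a matroid on $E$. It has rank $nN$, because $h^0(L(-NP))=0$.

Call a subset of $E$ *balanced* if it has exactly $N$ elements with each first coordinate $a$. The balanced subsets are the bases of a partition matroid, whose base polytope is
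$$\Big\{x\in[0,1]^E:\ \sum_jx_{a,j}=N\text{ for all }a\Big\}.$$

The balanced bases of the first matroid are exactly the sets $B(\boldsymbol\lambda)$ with all $\lambda^a\subseteq(N^N)$ and $\pi_{\boldsymbol\lambda}\neq0$. These tuples are admissible and include all optimal tuples, by Lemmas 5(c) and 6. Moreover,
$$\sum_{(a,j)\in B(\boldsymbol\lambda)}c_aj=\sum_ac_a\Big(|\lambda^a|-\frac{N(N+1)}2\Big).$$
So the optimal tuples correspond exactly to the balanced bases that minimise $\sum c_aj$.

Fix an optimal $\boldsymbol\lambda$ and put $B=B(\boldsymbol\lambda)$. Let $Q$ be the base polytope of the first matroid. By Edmonds' theorem, the indicator vector of $B$ minimises $\sum c_aj\,x_{a,j}$ on $Q$, subject to the $n$ equations $\sum_jx_{a,j}=N$.

Linear programming duality supplies multipliers $y_1,\dots,y_n$ for these equations. That is, $B$ has minimum weight among **all** bases, balanced or not, for the weight function
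$$w(a,j)=c_aj+y_a .$$
Every other optimal tuple gives a balanced basis of the same $w$-weight, hence also a minimum weight basis.

Any minimum weight basis $B'$ satisfies
$$|B'\cap S|=\operatorname{rk}S\qquad\text{for every set }S=\{w<\ell\},\ \ell\in\mathbb R. \tag{5}$$
Otherwise some element of $S$ lies outside the span of $B'\cap S$. It could then be exchanged for an element of $B'\setminus S$, lowering the weight.

**Step 3: equality in (4).** Use this $y$. Fix $\tau$ and put $m=m(\tau)$. Let $\bar m_a$ be the point of $[-N,N]$ nearest to $m_a$.

For an integer $j$, the inequality $c_aj+y_a<-\tau$ is equivalent to $j<-m_a$. Hence $\{w<-\tau\}=E(\bar m)$. By (2) and (5),
$$\varepsilon(\bar m)=\sum_ad_{\lambda^a}(\bar m_a)=\sum_ad_{\lambda^a}(m_a).$$
The second equality holds because $d_{\lambda^a}(k)=0$ for $|k|\ge N$. In particular $\varepsilon(\bar m)\ge0$.

We claim that $\varepsilon(m)=\varepsilon(\bar m)$. If $m\ne\bar m$, then some $\bar m_a$ equals $\pm N$.

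Suppose $\bar m_a=N$. Then $h^0(L(\bar m))\ge\bar m^+\ge2g$. Lemma 5(a) gives $\chi(L(\bar m))\ge g$, and then $h^1(L(\bar m))=0$. Thus $0\le\varepsilon(\bar m)=-\bar m^-$, so $\bar m^-=0$. It follows that $m\ge\bar m\ge0$ componentwise, and $\varepsilon(m)=0=\varepsilon(\bar m)$.

If $\bar m_a=-N$, the same argument with $h^0$ and $h^1$ interchanged gives $m\le\bar m\le0$, and again both excesses vanish.

This proves the claim. So equality holds in (4), and (a) follows.

**Step 4: uniqueness for generic $c$.** Suppose that two optimal tuples give distinct bases $B$ and $B'$. By (5), they contain equally many elements of each $w$-weight. Being balanced, they also contain equally many elements with each first coordinate.

Form a directed bipartite graph. The vertices on one side are the indices $a$, and those on the other side are the values of $w$. Draw an arc $a\to w(a,j)$ for each $(a,j)\in B\setminus B'$. Draw an arc $w(a,j)\to a$ for each $(a,j)\in B'\setminus B$.

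The graph has at least one arc, and indegree equals outdegree at every vertex. So it contains a simple directed cycle
$$a_1\to\ell_1\to a_2\to\cdots\to a_k\to\ell_k\to a_1 .$$
Put $\ell_0=\ell_k$. Then $\ell_i=w(a_i,j_i)$ with $(a_i,j_i)\in B\setminus B'$, and $\ell_{i-1}=w(a_i,j_i')$ with $(a_i,j_i')\in B'\setminus B$. In particular $j_i\ne j_i'$. Summing around the cycle gives
$$0=\sum_{i=1}^k(\ell_i-\ell_{i-1})=\sum_{i=1}^kc_{a_i}(j_i-j_i').$$
The $a_i$ are distinct, so this contradicts the genericity of $c$. Hence (3) consists of a single term $Cs_{\boldsymbol\lambda}$.

**Step 5: the coordinates $u_\gamma$.** By the choice of $\omega_\gamma$,
$$u_\gamma\Big(\sum_\beta t_\beta U_\beta\Big)=t_\gamma+(\text{a linear combination of variables of greater weight}).$$
The lowest weight part of $F$ is therefore obtained from that of $\theta_L$ by renaming each $u_\gamma$ as $t_\gamma$. So $s_{\boldsymbol\lambda}$ involves only gap variables, and (b) follows.

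The derivative in (c) is a derivative of $F$ at $0$ of weight $\nu(c)$. It may therefore be computed on $Cs_{\boldsymbol\lambda}$. Frobenius' character formula says that $\partial_{t_{\rho_1}}\partial_{t_{\rho_2}}\cdots s_\lambda=\chi^\lambda(\rho)$ when $|\rho|=|\lambda|$. By the Murnaghan–Nakayama rule, this value is $\pm1$ when $\rho$ lists the diagonal hook lengths. ∎

## 5. Secant planes

### 5.1 General points

**Proposition 8.** Let $r=h^0(L)$. Every admissible tuple contains a tuple of squares $((r_1^{r_1}),\dots,(r_n^{r_n}))$ with $r_a\ge0$ and $\sum r_a=r$. For general $p_1,\dots,p_n$, these tuples of squares are exactly the minimal admissible tuples.

*Proof.* The number $d_\lambda(0)$ is the side of the largest square in $\lambda$. So the first assertion follows from the admissibility inequality at $m=0$.

In characteristic zero, the vanishing orders of a finite-dimensional space of sections at a general point are $0,1,2,\dots$, because the Wronskian is nonzero. Apply this at one point after another, both to $H^0(L)$ and to $\operatorname{Hom}(L,\omega_X)$. It shows that, for general points, each of the finitely many effective divisors $D=\sum r_ap_a$ of degree $r$ satisfies
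$$h^0(L(-D))=h^1(L(D))=0 .$$
In particular $H^0(L(D))=H^0(L)$.

Suppose $|m_a|\le r_a$ for all $a$. Then $H^0(L(m))\subseteq H^0(L(D))=H^0(L)$. Thus $H^0(L(m))$ is cut out in $H^0(L)$ by $m^-$ vanishing conditions. These are independent, since $h^0(L(-D))=0$. Therefore
$$\varepsilon(m)=r-m^--m^+=\sum_a(r_a-|m_a|).$$
By Lemma 5(b), it follows that $\varepsilon(m)\le\sum_a(r_a-|m_a|)_+$ for all $m$. So every such tuple of squares is admissible. These tuples are pairwise incomparable, and the first assertion completes the proof. ∎

For general points and generic $c$, the leading term in Theorem 2 is thus $C\prod_a s_{(r_a^{r_a})}$. Here $(r_a)$ minimises $\sum c_ar_a^2$ subject to $\sum r_a=h^0(L)$.

### 5.2 Proof of Theorem 3

(a) We have $s_\lambda(x,0,0,\dots)=x^{|\lambda|}/H(\lambda)$, where $H(\lambda)$ is the product of the hook lengths. Therefore
$$f(x):=\theta_L\Big(\sum_a x_aU_{a,1}\Big)=\sum_{\boldsymbol\lambda}\xi_{\boldsymbol\lambda}\prod_a\frac{x_a^{|\lambda^a|}}{H(\lambda^a)} .$$
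Different tuples can contribute to the same monomial, so we must rule out cancellation. For generic $c$, Theorem 2(b) does this: only one tuple contributes in weight $\nu(c)$. Hence the least weight in $f$ is $\nu(c)$ when $x_a$ has weight $c_a$.

By Dickson's lemma, each of the two polyhedra in (a) is a polytope plus $\mathbb R_{\ge0}^n$. We have just shown that the linear form $c$ has the same minimum on both, for every generic $c>0$. By continuity this holds for all $c\ge0$, so the polyhedra coincide.

The linear map $x\mapsto\sum x_aU_{a,1}$ is onto the secant span, so $\operatorname{mult}(L,P)$ is the order of $f$. Taking $c=\mathbf 1$ gives $\operatorname{mult}(L,P)=\nu(\mathbf 1)$.

Summing the admissibility inequalities shows that $\sum_k\varepsilon(m+k\mathbf 1)\le\nu(\mathbf 1)$ for every $m$. For a maximising $y$ in Theorem 2(a),
$$\nu(\mathbf 1)=\int_0^1\sum_k\varepsilon(m(\tau)+k\mathbf 1)\,d\tau .$$
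So equality holds for some $m=m(\tau)$.

(b) By definition, $\varepsilon(m)\le\min\{h^0(L(m)),h^1(L(m))\}$, with equality if $m^+=0$ or $m^-=0$. Taking $M=L(m)$ in (a) proves the inequality $\le$.

Conversely, given $M$, twist it by a multiple of $P$ so that $0\le\chi(M)<n$. This does not change the sum. Choose $m\in\{0,1\}^n$ with $\chi(M)$ entries equal to $1$, and put $L=M(-\sum m_ap_a)$. No vector $m+k\mathbf 1$ has entries of both signs. So the sum for $M$ equals $\sum_k\varepsilon(m+k\mathbf 1)$, which is at most $\operatorname{mult}(L,P)$.

(c) By (a) and Proposition 8, $\operatorname{mult}(L,P)$ is at least the minimum of $\sum r_a^2$ subject to $\sum r_a=qn+b$. Equality holds for general points. This minimum is $(n-b)q^2+b(q+1)^2$.

(d) If $h^0(M)$ and $h^1(M)$ are both positive, Clifford's theorem gives $h^0(M)+h^1(M)\le g+1$. So every line bundle satisfies
$$\min\{h^0(M),h^1(M)\}\le\Big\lfloor\frac{g+1-|\chi(M)|}2\Big\rfloor_+ . \tag{6}$$
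The bound now follows from (b).

For sharpness, let $X$ be a double cover of $\mathbb P^1$ with a ramification point $p_0$. Equality holds in (6) for every $M=\mathcal O(dp_0)$, $d\in\mathbb Z$. Let $P$ consist of $\lfloor n/2\rfloor$ distinct unramified fibres, together with $p_0$ if $n$ is odd. Then $P\sim np_0$, and (b) shows that the bound is attained. ∎

### 5.3 The one-point data do not suffice

Let $X$ be smooth of genus $3$, with $K_X\sim2p_1+2p_2$ and $h^0(2p_1)=1$. This happens for the two contact points of an ordinary bitangent to a plane quartic. It also happens for two distinct conjugate points on a hyperelliptic curve. Take $L=\mathcal O(2p_1)$.

In both cases $\varepsilon(k,0)=1$ for $-2\le k\le0$, and $\varepsilon(0,k)=1$ for $0\le k\le2$. Elsewhere on the axes $\varepsilon$ vanishes. So in both cases the partitions of [N] are $(3)$ at $p_1$ and $(1,1,1)$ at $p_2$. However, $\varepsilon(-1,1)=h^0(p_1+p_2)-1$ distinguishes the two curves.

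On the quartic, Lemma 5(b) gives $\varepsilon\le0$ off the axes. The minimal admissible pairs are therefore
$$((3),\emptyset),\qquad((1),(1)),\qquad(\emptyset,(1,1,1)),$$
and $\operatorname{mult}(L,P)=2$. For generic $c$ with $\frac12<c_1/c_2<2$, the leading term is $Cu_{1,1}u_{2,1}$. It is quadratic although $\Theta$ is smooth at $L$, so the tangent cone does not detect it.

On the hyperelliptic curve, $U_{1,1}$ and $U_{2,1}$ are proportional, and $\operatorname{mult}(L,P)=3$.

## 6. Proof of Theorem 4

In this section the ground field $\Bbbk$ is any algebraically closed field. We use the test arc of [CK, §3.2], which goes back to Casalaina-Martin and Friedman. The additional idea is to let this arc act on the whole tangent cone of $\bar J$.

Let $(R,\mathfrak m)$ be the complete local ring of $\bar J$ at $L$. Let $\vartheta\in R$ be an equation of $\Theta$, and put $r=h^0(L)$. The element $\vartheta$ is the determinant of a square matrix whose reduction modulo $\mathfrak m$ has corank $r$. After constant row operations, $r$ of its rows have all entries in $\mathfrak m$. Hence $\vartheta\in\mathfrak m^r$. Let $\vartheta^*$ be its class in $\mathfrak m^r/\mathfrak m^{r+1}$.

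**The arc.** Choose $r$ distinct general smooth points $p_a$, with local coordinates $z_a$, and let $P$ be their sum. Then
$$h^0(L(-P))=h^1(L(P))=0 .$$
Indeed, in any characteristic, a general point imposes one condition on any nonzero subspace of $H^0(L)$ or of $\operatorname{Hom}(L,\omega_X)$. Thus $H^0(L(P))=H^0(L)$, and a basis $\sigma_1,\dots,\sigma_r$ of this space satisfies $\det(\sigma_k(p_a))\ne0$.

Over $\Bbbk[[\zeta]]$, let $D$ be the sum of the $r$ sections $z_a=\zeta$. As in Lemma 7, the cohomology of $L(P-D)$ is computed by restricting $H^0(L(P))$ to $D$. The matrix of this map is $\big(\zeta\,\sigma_k|_{z_a=\zeta}\big)_{a,k}$. Its determinant is $\zeta^r$ times a unit.

**The action.** Tensoring with $\mathcal O(P-D)$ defines a morphism $\bar J\times\operatorname{Spec}\Bbbk[[\zeta]]\to\bar J$ that is the identity at $\zeta=0$. It induces a local homomorphism
$$\alpha:R\to R[[\zeta]],\qquad\alpha\equiv\mathrm{id}\pmod\zeta .$$
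By the computation above, the image of $\alpha(\vartheta)$ in $(R/\mathfrak m)[[\zeta]]$ is $\zeta^r$ times a unit.

Let $G=\operatorname{gr}_{\mathfrak m}R$. The associated graded ring of $R[[\zeta]]$ is $G[\zeta]$. So $\alpha$ induces a graded homomorphism $\bar\alpha:G\to G[\zeta]$. It is the identity modulo $\zeta$, and hence injective.

The element $\bar\alpha(\vartheta^*)$ is homogeneous of total degree $r$, and its coefficient of $\zeta^r$ is a nonzero scalar. Up to this scalar it is monic in $\zeta$, so it is a nonzerodivisor in $G[\zeta]$.

If $\vartheta^*h=0$ in $G$, then $\bar\alpha(\vartheta^*)\bar\alpha(h)=0$. Thus $\bar\alpha(h)=0$, and so $h=0$. Hence $\vartheta^*$ is a nonzerodivisor. In particular, $\vartheta$ has order exactly $r$.

**The multiplicity.** For nonzero $h\in R$, the initial form of $\vartheta h$ is now $\vartheta^*$ times the initial form of $h$. Therefore $\operatorname{gr}(R/\vartheta)=G/(\vartheta^*)$.

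Write the Hilbert series of $G$ as $A(Z)/(1-Z)^d$, where $d=\dim R$ and $A(1)=\operatorname{mult}_L\bar J$. Then $G/(\vartheta^*)$ has Hilbert series
$$\frac{(1-Z^r)A(Z)}{(1-Z)^d}=\frac{(1+Z+\dots+Z^{r-1})A(Z)}{(1-Z)^{d-1}} .$$
Evaluating the last numerator at $Z=1$ gives $\operatorname{mult}_L\Theta=r\cdot\operatorname{mult}_L\bar J$. ∎
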